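\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathsf E}}
\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\FF{\widehat}
\def\pt{{\mathbf p}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cG{{\mathcal G}}
\def\cZ{{\mathcal Z}}

\title{On the $L^1$--norm of exponential sums over convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that the exponential sum over any convex sequence of $N$ integers has $L^1$--norm at least $N^{1/3-o(1)}$. The previous exponent was $27/100$. We also show that the Fourier coefficients of any proper multiplicative subgroup $\G\subset\F_p^*$ have mean modulus $\gg|\G|^{1/3}$, and we obtain the analogous bound for Heilbronn's sum.
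}

\section{Introduction}

Let $A=\{a_1<\dots<a_N\}$ be a set of integers, and put
$$
 \|A\|_W=\int_0^1\Big|\sum_{j=1}^N e^{2\pi i a_j\xi}\Big|\,d\xi .
$$
We always have $\log N\ll\|A\|_W\le N^{1/2}$, where the lower bound is Littlewood's conjecture, proved in \cite{K81,MPS}. The set $A$ is called {\it convex} if its gaps $a_{j+1}-a_j$ strictly increase. Convex sets have little additive structure (see \cite{Bloom,CDW,ENR,IKRT,SS}), so their norm should be close to the upper bound. The problem of estimating it from below goes back to Karatsuba \cite{Kar}, Konyagin \cite{K00} and Garaev \cite{Gar}. Our main result is as follows.

\begin{theorem}\label{t:main}
Let $A\subset\Z$ be a convex set of size $N$. Then for every $\eps>0$
\begin{equation}\label{f:main}
 \|A\|_W\gg_\eps N^{1/3-\eps}.
\end{equation}
\end{theorem}

Earlier estimates came from H\"older's inequality in the form
\begin{equation}\label{f:Holder}
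 \|A\|_W\ge |A|^{3/2}\,\E(A)^{-1/2},
\end{equation}
where the additive energy $\E(A)$ counts the solutions of $a+b=c+d$ in $A$. Konyagin and Garaev proved that $\E(A)\ll N^{5/2}$, which gives the exponent $1/4$. Shkredov \cite{S13} lowered $5/2$ to $32/13$, which gives $7/26$. The best published energy exponent that we know of is Bloom's $123/50$ \cite{Bloom}, and it gives $27/100$.

To deduce (\ref{f:main}) from (\ref{f:Holder}) one would need $\E(A)\le N^{7/3+o(1)}$. This is not known, although its consequence $|A-A|\ge N^{5/3-o(1)}$ was recently proved by Cushman, Demeter and Wu \cite{CDW}.

We do not reach the expected exponent $1/2$, and that question stays open. An example in the appendix shows that $1/3$ is the most that can be extracted from the information on $A-A$ which we use.

The same question can be asked about a multiplicative subgroup $\G\subset\F_p^*$. Here (\ref{f:Holder}) gives the exponent $1/4$ for $|\G|\le p^{2/3}$ by \cite{HK}. For $|\G|\le p^{1/2}$ it gives $11/40$, up to logarithms, by \cite{MRSS}. We obtain the exponent $1/3$ for subgroups of every size, without logarithms.

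\begin{theorem}\label{t:subgroups}
Let $p$ be a prime and $\G$ be a proper subgroup of $\F_p^*$. Then
$$
 \frac1p\sum_{\xi\in\F_p}\Big|\sum_{x\in\G}e^{2\pi i x\xi/p}\Big|\gg|\G|^{1/3}.
$$
\end{theorem}

Section \ref{sec:application} contains the proof, together with a similar result on Heilbronn's sum.

Our argument does not estimate $\E(A)$. If $\|A\|_W$ is small, then a large part of the $L^2$--mass of $\FF A$ lies on the set where $\FF A$ is large. We take the indicator of this set as the Fourier weight of an operator on $A$. Such operators were used by Shkredov \cite{S14} to bound exponential sums over subgroups from above. Since $A$ takes only the values $0$ and $1$, the operator yields a lower bound for a cubic expression in $\FF A$. Idempotence is used in a related way in the work \cite{Bedert,JMTZ} on Chowla's cosine problem.

We bound the cubic expression from above by the second moment of the popular differences of $A$ and the fourth moment of the other differences. For subgroups these moments are controlled by Stepanov's method. For convex sets we control them by counting lattice points on the curves $a_j-a_i=d$.

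\section{Definitions}

Throughout, $\Gr$ is either $\Z$ or a finite abelian group. Integrals over the dual group are taken with respect to its Haar probability measure. We write $e(x)=e^{2\pi i x}$ and
$$
 \FF f(\xi)=\sum_{x\in\Gr}f(x)e(-\xi\cdot x),\qquad \|f\|_W=\int|\FF f(\xi)|\,d\xi .
$$
Sets are identified with their indicators. Put
$$
 (f*g)(x)=\sum_y f(y)g(x-y),\qquad (f\circ g)(x)=\sum_y f(y)g(y+x).
$$
The Wiener norm $\|\cdot\|_W$ satisfies
\begin{equation}\label{f:Wiener}
 \|f\|_\infty\le\|f\|_W,\qquad \|fg\|_W\le\|f\|_W\|g\|_W,\qquad \|f*g\|_W\le\|f\|_2\|g\|_2 .
\end{equation}
If $f,h\in\ell^2(\Gr)$ and one of them has finite support, then
\begin{equation}\label{f:cubic}
 \sum_x h(x)|f(x)|^2=\iint\FF f(\xi)\,\overline{\FF f(\eta)}\;\FF h(\eta-\xi)\,d\xi\,d\eta .
\end{equation}

For a finite set $A\subseteq\Gr$ let
$$
 R_A=A\circ A-|A|^2/|\Gr| ,
$$
where the last term is zero if $\Gr=\Z$. Then $\FF{R_A}(\xi)=|\FF A(\xi)|^2$ for $\xi\ne0$, and $\FF{R_A}(0)\ge0$. By $r_1(A)\ge r_2(A)\ge\dots$ we denote the numbers $(A\circ A)(x)$, $x\neq0$, in nonincreasing order. For a function $\psi$ on $\Gr$, let ${\rm T}^\psi_A$ be the operator with matrix $\psi(x-y)A(x)A(y)$.

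The notation $X\ll Y$ means $X=O(Y)$, and $X\sim Y$ means $Y\le X<2Y$. Logarithms are natural.

\section{Preliminaries}

The first lemma is the standard bound for the differences of a convex set, see \cite{Gar,IKRT,SS}.

\begin{lemma}\label{l:ST}
If $A$ is convex, then $r_m(A)\ll|A|\,m^{-1/3}$ for all $m\ge1$.
\end{lemma}

Its counterparts for subgroups are due to Heath--Brown and Konyagin \cite{HK}.

\begin{lemma}\label{l:HK}
Let $p$ be an odd prime and $T\ge1$. Let $\G$ be either a subgroup of $\F_p^*$ with $|\G|^4T<p^3$, or the subgroup of $p$th powers in $(\Z/p^2\Z)^*$. If the units $x_1,\dots,x_T$ lie in distinct cosets of $\G$, then
$$
 \sum_{j=1}^T(\G\circ\G)(x_j)\ll(|\G|T)^{2/3}.
$$
\end{lemma}

In \cite{HK} the second case is stated for the level sets of $l(x)=\sum_{0<k<p}x^k/k$ modulo $p$. The two forms correspond through the congruence $x^p-(x-1)^p\equiv1-p\,l(x)\pmod{p^2}$.

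We also use a classical inequality of Hardy and Littlewood, and we recall its proof.

\begin{lemma}\label{l:HL}
Let $f$ be supported on a finite set of nonnegative integers. For $j\ge1$ let $\varphi_j$ be supported on $[2^{j-1},2^{j+2}]$, with $\|\varphi_j\|_W\le C$. Then
$$
 \sum_j\|\varphi_jf\|_W^2\ll C^2\|f\|_W^2 .
$$
\end{lemma}

\begin{proof}
By the Riesz factorization theorem, $f=u*v$, where $u,v$ are supported on the nonnegative integers and $\|u\|_2^2=\|v\|_2^2=\|f\|_W$. Let $u_j,v_j$ be their restrictions to $[2^{j-2},2^{j+2}]$, and let $u'_j$ be the restriction of $u$ to $[0,2^{j-2})$. Then
$$
 \varphi_jf=\varphi_j\cdot(u_j*v+u'_j*v_j).
$$
By (\ref{f:Wiener}), $\|\varphi_jf\|_W\le C\|f\|_W^{1/2}(\|u_j\|_2+\|v_j\|_2)$. Now square and sum over $j$.
\end{proof}

\section{The proof of the main result}

The following inequality replaces (\ref{f:Holder}).

\begin{proposition}\label{p:cubic}
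Let $A\subset\Gr$ be a set of $n\ge1$ elements, $n\le|\Gr|/2$, and let $K=\|A\|_W$. Then for every $P\subseteq\Gr$
\begin{equation}\label{f:key}
 2^{-8}n^3\le K^3\sum_{x\in P}R_A(x)^2+K^2n^{1/2}\Big(\sum_{x\notin P}R_A(x)^4\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\rho=n/(4K)$ and $\Omega=\{\xi\neq0:|\FF A(\xi)|\ge\rho\}$. Define $\psi$ by $\FF\psi=\Omega$. Let ${\rm T}={\rm T}^\psi_A$ and $F=\psi*A$, so that ${\rm T}A=AF$. By Parseval's identity,
$$
 \langle{\rm T}A,A\rangle=\int_\Omega|\FF A|^2\ge n-\frac{n^2}{|\Gr|}-\rho K\ge\frac n4 .
$$
The Cauchy--Schwarz inequality gives
$$
 \sum_xA(x)|F(x)|^2=\|{\rm T}A\|_2^2\ge n/16 .
$$

Define $h$ by $\FF h=|\FF A|$. We have $|\FF F|\le\FF{R_A}/\rho$ everywhere. Hence, applying (\ref{f:cubic}) twice,
$$
 \frac n{16}\le\rho^{-2}\iint\FF{R_A}(\xi)\,\FF{R_A}(\eta)\,\FF h(\eta-\xi)\,d\xi\,d\eta
 =\frac{16K^2}{n^2}\sum_xh(x)R_A(x)^2 .
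$$
On $P$ we use the bound $|h(x)|\le K$. Outside $P$ we use the Cauchy--Schwarz inequality and the identity $\|h\|_2^2=n$. This gives (\ref{f:key}).
\end{proof}

Thus $K\ge n^{1/3-o(1)}$ as soon as there is a set $P$ with
\begin{equation}\label{f:goal}
 \sum_{x\in P}R_A(x)^2\le n^{2+o(1)},\qquad\sum_{x\notin P}R_A(x)^4\le n^{11/3+o(1)}.
\end{equation}
For a convex set, Lemma \ref{l:ST} is sufficient for all but the $n$ most popular differences. These are treated by the next auxiliary statement.

As in \cite{Gar}, we compare neighbouring solutions of $a_j-a_i=d$. The use of rational slopes is familiar from the theory of integer points close to a curve \cite{Huxley}. Step 2 is a simple estimate of the type known for GCD sums \cite{DH}.

\begin{proposition}\label{p:popular}
Let $A=\{a_1<\dots<a_n\}\subset\R$, and suppose that the gaps $g_i=a_{i+1}-a_i$ satisfy $1\le g_1<\dots<g_{n-1}\le2$. Let $D$ be a set of $m\le n$ nonzero real numbers. Then for every $\eps>0$
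$$
 I:=\sum_{d\in D}(A\circ A)(d)\ll_\eps n^\eps\big(nm^{1/2}+(mn)^{5/6}\big).
$$
\end{proposition}

\begin{proof}
In this proof constants may depend on $\eps$, and $X\lesssim Y$ means $X\ll Y(\log n)^{O(1)}$. Suppose that $n$ is large, $m\ge1$ and
\begin{equation}\label{f:assume}
 I\ge n^\eps\max\{nm^{1/2},(mn)^{5/6}\}.
\end{equation}
Since $m\le n$, we also have $I\ge mn^{2/3+\eps}$. We shall prove that $I^6\lesssim(mn)^5$, which contradicts (\ref{f:assume}).

\medskip
{\it Step 1. Division into squares.}
The {\it value} of a point $\pt=(i,j)\in\{1,\dots,n\}^2$ is $d(\pt)=a_j-a_i$. There are $I$ points with values in $D$. The points of a given value form a chain which increases in both coordinates. For a point which is not the last in its chain, the vector $(u,v)$ leading to the next point is called its {\it step}. A step satisfies
\begin{equation}\label{f:step}
 a_{i+u}-a_i=a_{j+v}-a_j ,
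\end{equation}
so $1/2\le v/u\le2$.

Choose a power of two $S<2n$ such that $\gtrsim I$ of our points have a step with $S/2<\max\{u,v\}\le S$. Let $\cP$ be the set of these points. Their steps satisfy $u,v>S/4$.

Put $W_k=\{kS+1,\dots,kS+S\}$ for $k\ge0$. Then
\begin{equation}\label{f:four}
 \begin{array}{c}
 \text{at most four points of $\cP$ with a given value}\\
 \text{have their first coordinate in a given $W_k$,}
 \end{array}
\end{equation}
and the same holds for the second coordinate. In particular, $|\cP|\ll mn/S$. Together with (\ref{f:assume}) this gives
\begin{equation}\label{f:L}
 L:=\frac{mn}{IS}\gtrsim1,\qquad Sn=\frac{mn^2}{IL}\lesssim In^{-2\eps}.
\end{equation}

Set $g_i=g_{n-1}$ for $i\ge n$, and put $x_k=g_{kS+1}$ and $\omega_k=x_{k+2}-x_k$. Then $\sum_k\omega_k\le2$. To a square $Q=W_k\times W_l$ we attach the number $\kappa=\kappa(Q)=\omega_k+\omega_l$.

Let $\pt\in\cP\cap Q$, and let $\pt'=\pt+(u,v)$ be either a point of $Q$ or the next point in the chain of $\pt$. The gaps between the first coordinates lie in $[x_k,x_{k+2}]$, and those between the second coordinates lie in $[x_l,x_{l+2}]$. Therefore
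\begin{equation}\label{f:linear}
 |d(\pt')-d(\pt)-(vx_l-ux_k)|\le\kappa S .
\end{equation}

By (\ref{f:four}), $\sum_Q\kappa(Q)|\cP\cap Q|\le16m$. We discard the squares with $\kappa>32m/|\cP|$, which contain at most half of $\cP$. The remaining squares satisfy
\begin{equation}\label{f:small}
 \kappa S^2\lesssim\kappa S^2L\lesssim\frac{m^3n^2}{I^3L}\lesssim n^{-3\eps}.
\end{equation}

\medskip
{\it Step 2. Flat squares.}
Let $\nu=\lceil1/\eps\rceil$ and $\tau=n^{-3\nu}$. Call a square {\it flat} if $\kappa<\tau$. We claim that the flat squares contain $O(Sn^{1+\eps})$ points of $\cP$.

Put $\alpha(i)=\lfloor\tau^{-1}\log g_i\rfloor$, and let $n_\alpha$ be the number of $i<n$ with $\alpha(i)=\alpha$. Suppose that $(i,j)\in\cP$ lies in a flat square and has step $(u,v)$. By (\ref{f:step}), $|vg_j-ug_i|\le\tau S$. Since $u,v>S/4$, the numbers $\alpha=\alpha(i)$ and $\beta=\alpha(j)$ satisfy
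\begin{equation}\label{f:edge}
 |\alpha-\beta-\tau^{-1}\log(v/u)|\le5 .
\end{equation}

For $\alpha,\beta$ with $n_\alpha n_\beta\ne0$, let $B_{\alpha\beta}$ be the number of pairs $1\le u,v\le S$ satisfying (\ref{f:edge}). Then $B$ is a symmetric matrix of order at most $n$. For fixed $u,v$, each of $i,j$ determines the other in (\ref{f:step}), by strict convexity. So the number of points in question is at most
$$
 \sum_{\alpha,\beta}B_{\alpha\beta}\min\{n_\alpha,n_\beta\}\le\sum_{\alpha,\beta}B_{\alpha\beta}\sqrt{n_\alpha n_\beta}\le n\,({\rm tr}\,B^{2\nu})^{1/(2\nu)}.
$$

Adding (\ref{f:edge}) along a closed walk of length $2\nu$, we get
$$
 \Big|\log\frac{v_1\cdots v_{2\nu}}{u_1\cdots u_{2\nu}}\Big|\le10\nu\tau .
$$
Both products are integers not exceeding $(2n)^{2\nu}$, so for large $n$ they are equal. By the divisor bound there are $O(S^{2\nu}n)$ such tuples. A tuple and a starting vertex determine the walk up to $O(1)$ possibilities. Hence ${\rm tr}\,B^{2\nu}\ll S^{2\nu}n^2$, and the claim follows.

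By (\ref{f:L}) the flat squares contain $o(|\cP|)$ points of $\cP$, and we discard them too.

\medskip
{\it Step 3. Slopes.}
Everything so far is symmetric under interchanging the coordinates and replacing $D$ by $-D$. So we may keep only the squares with $\omega_l\ge\omega_k$ and still retain $\gtrsim I$ points of $\cP$.

Let $Q=W_k\times W_l$ be a remaining square which meets $\cP$. By (\ref{f:linear}), the step of any point of $\cP\cap Q$ satisfies $|v/u-x_k/x_l|\le4\kappa$. By (\ref{f:small}), $8\kappa<S^{-2}$. So all these steps have the same ratio $v/u=b/q$, where $b,q$ are coprime and $q\le S$. We call $b/q$ the {\it slope} of $Q$. Put
$$
 \theta=\theta(Q)=q/x_l,\qquad\ell(i,j)=qj-bi .
$$
Multiplying (\ref{f:linear}) by $\theta$, we obtain for $\pt,\pt'\in\cP\cap Q$
\begin{equation}\label{f:integer}
 \big|\theta\,(d(\pt')-d(\pt))-(\ell(\pt')-\ell(\pt))\big|\le5\kappa Sq .
\end{equation}

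A given slope belongs to $O(n/S)$ squares. Indeed, by (\ref{f:step}) the slope is the mean of $g_i,\dots,g_{i+u-1}$ divided by the mean of $g_j,\dots,g_{j+v-1}$. It therefore strictly increases if $k$ increases by at least two and $l$ decreases by at least two. So a slope occurs at most twice for each value of $k+l$.

Since flat squares have been removed, $\kappa$ lies in one of $O(\log n)$ dyadic ranges. Hence there are numbers $\kappa_1,q_1,X$ and a family $\cQ$ of remaining squares such that $|\cQ|X\gtrsim I$ and
$$
 \kappa\sim\kappa_1,\qquad q\sim q_1,\qquad|\cP\cap Q|\sim X\qquad\text{for all }Q\in\cQ .
$$
There are $O(q_1^2)$ possible slopes, so $|\cQ|\ll q_1^2n/S$ and
\begin{equation}\label{f:X}
 X\gtrsim\frac{IS}{q_1^2n}.
\end{equation}
A line $\ell={\rm const}$ contains at most $\mu:=2S/q_1$ points of $Q$. By (\ref{f:X}) and (\ref{f:L}),
$$
 X/\mu\gtrsim I/(Sn)\gtrsim n^{2\eps}.
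$$

\medskip
{\it Step 4. Choice of one chain.}
Let $Q\in\cQ$ and $\pt\in\cP\cap Q$. At least $X/2$ points $\pt'\in\cP\cap Q$ have $\ell(\pt')\ne\ell(\pt)$. For these points, (\ref{f:integer}) and (\ref{f:small}) give
$$
 \frac1{4q_1}\le|d(\pt')-d(\pt)|\le4S .
$$
In view of (\ref{f:four}), there is a power of two $\lambda\in[1/(8q_1),4S]$ for which the set
$$
 Z(\pt)=\{d(\pt')-d(\pt):\ \pt'\in\cP\cap Q,\ |d(\pt')-d(\pt)|\sim\lambda\}
$$
has at least $Y:=c_0X/\log n$ elements, where $c_0>0$ is absolute. Fix one $\lambda$ which serves $\gtrsim I$ points $\pt$, and call these points {\it good}.

Cut $\R$ into half-open intervals $J$ of length $S$. Assign a square $W_k\times W_l\in\cQ$ to the interval which contains $a_{lS+1}-a_{kS+1}$. For given $J$ and $k$ there is at most one such $l$. So the squares assigned to $J$ contain $N_J\ll Xn/S$ good points.

All points of $\cP$ in these squares have values in $D_J=D\cap(J+[-2S,2S])$, and $\sum_J|D_J|\ll m$. Thus there is an interval $J$ with $N_J>0$ and $N_J\gtrsim|D_J|\,I/m$. For this interval $|D_J|\lesssim XL$. Moreover, for some $d\in D_J$ the set $\cG$ of good points of value $d$ in these squares satisfies
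\begin{equation}\label{f:G}
 |\cG|\gtrsim I/m .
\end{equation}

Put $\cZ=\{z\in D_J-d:|z|\sim\lambda\}$. Then $Z(\pt)\subseteq\cZ$ for all $\pt\in\cG$, and
$$
 H:=\lceil4|\cZ|/Y\rceil\lesssim L .
$$
Write $\|\cdot\|$ for the distance to the nearest integer. If $\pt\in\cG$ lies in a square with parameters $\kappa,q,\theta$, then by (\ref{f:integer}) and (\ref{f:small})
\begin{equation}\label{f:near}
 \|\theta z\|\le5\kappa Sq\le\frac1{100H}\qquad\text{for all }z\in Z(\pt).
\end{equation}

\medskip
{\it Step 5. The possible values of $\theta$.}
We claim that the numbers $\theta$ attached to the points of $\cG$ can be covered by
\begin{equation}\label{f:cover}
 O(H^3S\lambda/Y)
\end{equation}
intervals of length $1/\lambda$.

Let $M=100Hq_1$. For $c\in\Z$ put $C_c=[c/M,(c+1)/M)$ and $w_c=\min\{\mu,|\cZ\cap C_c|\}$. Define
$$
 \Phi(\sigma)=\sum_cw_c\,e(\sigma c/M).
$$
Then $\Phi(0)\le|\cZ|\le HY/4$, and for every integer $s\neq0$
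\begin{equation}\label{f:Parseval}
 \int_0^M|\Phi(s\sigma)|^2\,d\sigma=M\sum_cw_c^2\le M\mu|\cZ|\ll H^2SY .
\end{equation}

Take $\pt\in\cG$. Its parameter $\theta$ lies in $[q_1/2,2q_1]$. By (\ref{f:integer}), the elements of $Z(\pt)$ in one cell $C_c$ come from a single line $\ell={\rm const}$, so there are at most $\mu$ of them. Consequently, the cells which meet $Z(\pt)$ have total weight at least $Y$.

Let $|\sigma-\theta|\le1/(100H\lambda)$. Since $\lambda\ge1/(8q_1)$, we have $0<\sigma<3q_1$. If $z\in Z(\pt)\cap C_c$, then by (\ref{f:near})
$$
 \|\sigma c/M\|\le\frac{\sigma}{M}+|\sigma-\theta|\,|z|+\|\theta z\|\le\frac1{10H}.
$$
The Fej\'er kernel $\sum_{|s|<H}(1-|s|/H)e(sy)$ is nonnegative, and it is at least $H/2$ when $\|y\|\le1/(10H)$. Hence
$$
 \sum_{|s|<H}\Big(1-\frac{|s|}H\Big)\Phi(s\sigma)\ge\frac{HY}2 .
$$
Removing the term $s=0$ and using the Cauchy--Schwarz inequality, we get
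$$
 \sum_{0<|s|<H}|\Phi(s\sigma)|^2\ge\frac{HY^2}{32}.
$$
By (\ref{f:Parseval}), the set of $\sigma\in[0,M]$ with this property has measure $O(H^2S/Y)$. It contains the $1/(100H\lambda)$--neighbourhood of each of our numbers $\theta$. So a maximal $1/(2\lambda)$--separated set of these numbers has $O(H^3S\lambda/Y)$ elements. This proves the claim.

\medskip
{\it Step 6. The final count.}
We count the pairs $(\pt,z)$ with $\pt\in\cG$ and $z\in Z(\pt)$. There are at least $|\cG|Y$ of them.

Fix $z\in\cZ$, the denominator $q\sim q_1$, and one of the intervals (\ref{f:cover}) for $\theta$. The integer $h$ nearest to $\theta z$ then takes $O(1)$ values, and we fix it as well. Since $\theta=q/x_l$, the first inequality in (\ref{f:near}) gives
$$
 \Big|\frac1{x_l}-\frac h{qz}\Big|\le\frac{10\kappa_1S}{\lambda}.
$$
As $x_l\in[1,2]$, this confines $x_l$ to an interval of length $O(\kappa_1S/\lambda)$.

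Every admissible $l$ satisfies $x_{l+2}-x_l=\omega_l\ge\kappa_1/2$. So if $l_1<l_2<l_3$ are admissible, then $x_{l_3}-x_{l_1}\ge\kappa_1/2$. This leaves $O(1+S/\lambda)=O(S/\lambda)$ values of $l$. By (\ref{f:four}), each of them gives at most four points $\pt$. Altogether,
$$
 |\cG|Y\ll|\cZ|\cdot q_1\cdot\frac{H^3S\lambda}{Y}\cdot\frac S\lambda\ll H^4q_1S^2 .
$$
Using (\ref{f:G}), (\ref{f:X}) and $q_1\le S$, we conclude that
$$
 \frac Im\lesssim\frac{L^4q_1S^2}{X}\lesssim\frac{L^4q_1^3Sn}{I}\le\frac{(LS)^4n}{I}=\frac{m^4n^5}{I^5}.
$$
Thus $I^6\lesssim(mn)^5$, as required.
\end{proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\eps<1/3$ and $N\ge2$.

First let $B\subset\Z$ be a convex set of $n\ge2$ elements whose largest gap is at most twice its smallest gap. Write $r_m=r_m(B)$. Apply Proposition \ref{p:popular} to a dilate of $B$ and its $m$ most popular nonzero differences. Together with Lemma \ref{l:ST} this gives
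\begin{equation}\label{f:r_m}
 r_m\ll_\eps
 \begin{cases}
 n^{1+\eps}m^{-1/2},& m\le n^{1/2},\\
 n^{5/6+\eps}m^{-1/6},& n^{1/2}<m\le n,\\
 n\,m^{-1/3},& m>n .
 \end{cases}
\end{equation}
Let $P$ consist of zero and the $\lfloor n^{1/2}\rfloor$ most popular nonzero differences. Then
$$
 \sum_{x\in P}R_B(x)^2\ll_\eps n^{2+3\eps}
$$
and
$$
 \sum_{x\notin P}R_B(x)^4\ll_\eps n^{10/3+4\eps}\sum_{m\le n}m^{-2/3}+n^4\sum_{m>n}m^{-4/3}\ll n^{11/3+4\eps}.
$$
Proposition \ref{p:cubic} now yields
$$
 n^3\ll_\eps\|B\|_W^3\,n^{2+3\eps}+\|B\|_W^2\,n^{7/3+2\eps}.
$$
Whichever term is larger, we get
\begin{equation}\label{f:doubling}
 \|B\|_W\gg_\eps|B|^{1/3-\eps}.
\end{equation}
This also holds trivially if $|B|=1$.

Now let $A$ be any convex set, translated so that $a_1=1$. Take $j\ge1$ such that $A_j=A\cap[2^j,2^{j+1})$ is nonempty. If $a_i\in A_j$, then by convexity
$$
 a_i-a_{i-1}\ge\frac{a_i-1}{i-1}\ge\frac{2^{j-1}}N .
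$$
So each element of $A_j$ is at distance at least $h=\lceil2^{j-1}/N\rceil$ from the rest of $A$. The gaps inside $A_j$ increase and lie in $[2^{j-1}/N,2^j]$. Hence $A_j$ contains a run $B_j$ of consecutive terms whose gaps differ by a factor of at most two, with $|B_j|\gg|A_j|/\log N$.

Let $\alpha=\min B_j$ and $\beta=\max B_j$, and put
$$
 \varphi_j=h^{-1}\,1_{[\alpha,\,\beta+h-1]}*1_{[1-h,\,0]} .
$$
This function equals one on $[\alpha,\beta]$. It vanishes outside $[\alpha-h+1,\beta+h-1]$, which is contained in $[2^{j-1},2^{j+2}]$. Thus $\varphi_jA=B_j$. Also,
$$
 |\FF{\varphi_j}(\xi)|\ll\min\{Nh,\ \|\xi\|^{-1},\ h^{-1}\|\xi\|^{-2}\},
$$
so $\|\varphi_j\|_W\ll\log N$. By Lemma \ref{l:HL} and (\ref{f:doubling}),
$$
 \|A\|_W^2\log^2N\gg_\eps\sum_j|B_j|^{2/3-2\eps}\ge\Big(\sum_j|B_j|\Big)^{2/3-2\eps}\gg\Big(\frac N{\log N}\Big)^{2/3-2\eps}.
$$
Since $\eps$ is arbitrary, the theorem follows.
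\end{proof}

\section{An application to multiplicative subgroups}
\label{sec:application}

For subgroups, condition (\ref{f:goal}) holds with $P=\{0\}$.

\begin{proof}[Proof of Theorem \ref{t:subgroups}]
Put $t=|\G|<p/2$ and $K=\|\G\|_W$. The function $\FF\G$ is constant on the cosets of $\G$, so Parseval's identity gives $|\FF\G(\xi)|\le p^{1/2}$ for $\xi\ne0$. It follows that
\begin{equation}\label{f:Gauss}
 \frac t2\le\frac1p\sum_{\xi\ne0}|\FF\G(\xi)|^2\le p^{1/2}K,\qquad
 \sum_xR_\G(x)^2=\frac1p\sum_{\xi\neq0}|\FF\G(\xi)|^4\le pt .
\end{equation}
If $t\ge p^{3/4}$, then the first estimate gives $K\ge t^{1/3}/2$.

Suppose that $t<p^{3/4}$. Let $T_0$ be the largest integer with $t^4T_0<p^3$, so that $T_0\ge p^3/(2t^4)$. Choose coset representatives $x_1,x_2,\dots$ such that $(\G\circ\G)(x_j)$ is nonincreasing. Lemma \ref{l:HK} with $T=\min\{j,T_0\}$ gives
$$
 |R_\G(x_j)|\ll t^{2/3}j^{-1/3}+t^2/p .
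$$
Whichever term on the right is larger, we have
$$
 R_\G(x_j)^4\ll t^{8/3}j^{-4/3}+(t^2/p)^2R_\G(x_j)^2 .
$$
Summing over the cosets and using (\ref{f:Gauss}), we obtain
$$
 \sum_{x\ne0}R_\G(x)^4\ll t^{11/3}+t^5/p\ll t^{11/3}.
$$
Proposition \ref{p:cubic} with $P=\{0\}$ gives $t^3\ll K^3t^2+K^2t^{7/3}$. Hence $K\gg t^{1/3}$.
\end{proof}

The same argument applies to Heilbronn's sum $S(a)=\sum_{x=1}^pe(ax^p/p^2)$.

\begin{corollary}
For all large primes $p$,
$$
 \frac1{p^2}\sum_{a\bmod p^2}|S(a)|\gg p^{1/3}.
$$
\end{corollary}

\begin{proof}
Let $\G$ be the subgroup of $p$th powers in $(\Z/p^2\Z)^*$, so that $S(a)=1+\FF\G(-a)$. The elements of $\G$ are distinct modulo $p$, so $\G\circ\G$ vanishes at the nonzero multiples of $p$. By Lemma \ref{l:HK},
$$
 \sum_{x\ne0}R_\G(x)^4\ll p^2+p\sum_{j\ge1}p^{8/3}j^{-4/3}\ll p^{11/3}.
$$
Proposition \ref{p:cubic} with $P=\{0\}$ gives $\|\G\|_W\gg p^{1/3}$.
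\end{proof}

\section{Appendix}

In general abelian groups, the bounds (\ref{f:goal}) and (\ref{f:r_m}) imply no exponent larger than $1/3$. The sets below satisfy both of them.

\begin{proposition}
For every odd prime $q$ there is a set $A\subset\F_q^6$ of size $n=q^3-1$ such that $r_1(A)\ll n^{1/3}$ and $\|A\|_W\ll n^{1/3}$.
\end{proposition}

\begin{proof}
Identify $\F_q^6$ with the symmetric $3\times3$ matrices, and let $A$ be the set of matrices of rank one. Each of them has a unique expression $c\,vv^{\top}$, where $c\ne0$ and $v$ belongs to a fixed set of representatives of the projective plane. Thus $|A|=q^3-1$.

Let $M=c\,vv^\top-c'\,v'v'^\top\neq0$. If $M$ has rank one, then $v=v'$ is determined by $M$, and there are at most $q$ such representations.

If $M$ has rank two, then $v$ lies in the column space of $M$, which gives $q+1$ choices. On this plane the determinant of $M-c\,vv^\top$ is an affine function of $c$ which is nonzero at $c=0$. It must vanish, so $v$ determines $c$. Hence $r_1(A)\le q+1$.

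The characters of our group are $M\mapsto e({\rm tr}(BM)/q)$ with $B$ symmetric. We have
$$
 \FF A(B)=q\,\nu(B)-(q^2+q+1),
$$
where $\nu(B)$ is the number of projective solutions of $v^\top Bv=0$. If $\det B\ne0$, then $\nu(B)=q+1$ and $\FF A(B)=-1$. For the $O(q^5)$ singular matrices $B\neq0$ we have $\nu(B)\le2q+1$, so $|\FF A(B)|\ll q^2$. Therefore
$$
 \|A\|_W\ll q^{-6}(q^3+q^6+q^7)\ll q. \qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bedert} B. Bedert, {\it Polynomial bounds for the Chowla cosine problem}, arXiv:2509.05260.

\bibitem{Bloom} T. F. Bloom, {\it Control and its applications in additive combinatorics}, arXiv:2501.09470.

\bibitem{CDW} A. Cushman, C. Demeter, S. Wu, {\it Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{DH} T. Dyer, G. Harman, {\it Sums involving common divisors}, J. London Math. Soc. 34 (1986), 1--11.

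\bibitem{ENR} G. Elekes, M. B. Nathanson, I. Z. Ruzsa, {\it Convexity and sumsets}, J. Number Theory 83 (2000), 194--201.

\bibitem{Gar} M. Z. Garaev, {\it On lower bounds for the $L_1$--norm of exponential sums}, Math. Notes 68 (2000), 713--720.

\bibitem{HK} D. R. Heath--Brown, S. V. Konyagin, {\it New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Quart. J. Math. 51 (2000), 221--235.

\bibitem{Huxley} M. N. Huxley, {\it Area, lattice points, and exponential sums}, Oxford University Press, 1996.

\bibitem{IKRT} A. Iosevich, S. V. Konyagin, M. Rudnev, V. Ten, {\it Combinatorial complexity of convex sequences}, Discrete Comput. Geom. 35 (2006), 143--158.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon, S. Zhang, {\it From small eigenvalues to large cuts, and Chowla's cosine problem}, arXiv:2509.03490.

\bibitem{Kar} A. A. Karatsuba, {\it An estimate of the $L_1$--norm of an exponential sum}, Math. Notes 64 (1998), 401--404.

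\bibitem{K81} S. V. Konyagin, {\it On a problem of Littlewood}, Math. USSR--Izv. 18 (1982), 205--225.

\bibitem{K00} S. V. Konyagin, {\it An estimate of the $L_1$--norm of an exponential sum}, in: The Theory of Approximations of Functions and Operators, Ekaterinburg, 2000, 88--89.

\bibitem{MPS} O. C. McGehee, L. Pigno, B. Smith, {\it Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. 113 (1981), 613--618.

\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov, Yu. N. Shteinikov, {\it On the few products, many sums problem}, J. Th\'eor. Nombres Bordeaux 31 (2019), 573--602.

\bibitem{SS} T. Schoen, I. D. Shkredov, {\it On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011), 793--798.

\bibitem{S13} I. D. Shkredov, {\it Some new results on higher energies}, Trans. Moscow Math. Soc. 74 (2013); arXiv:1212.6414.

\bibitem{S14} I. D. Shkredov, {\it On exponential sums over multiplicative subgroups of medium size}, Finite Fields Appl. 30 (2014), 72--87.

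\end{thebibliography}

\end{document}
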